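# The Cost of Learning in Heavy Traffic: Minimax Regret of Dynamic Pricing and Capacity Sizing with Unknown Demand and Service Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a provider who controls the price and the service speed of an $M/GI/1$ queue, pays $h$ per unit of workload per unit of time, and knows neither the demand curve nor the service distribution. We measure regret against the best of all dynamic policies and determine its minimax order, up to logarithmic factors, jointly in $h$ and the horizon $T$. For small $h$, $T\ge 1/h$, twice differentiable demand and fixed capacity, the order is $\min\{Th^{2/3},\,T^{3/5}h^{2/15}\}$. For exponential service it is $\min\{Th^{2/3},\,T^{3/5}h^{2/15},\,T^{1/2}h^{-1/6}\}$. Adjustable capacity adds a term $\sqrt T$, which is unavoidable for a class of strongly convex capacity costs. With general service, heavier traffic therefore makes learning cheaper. For the $M/M/1$ queue the regret is not monotone in congestion, and its worst case is $T^{5/9}$. Our algorithms need no known stable price, only the option to refuse customers.

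## 1 Introduction

In an $M/GI/1$ queue with traffic intensity $\rho$ and job sizes $S$ of mean one, the Pollaczek–Khinchine formula gives the mean workload as
$$\mathbb E[W]=\frac{\rho}{1-\rho}\cdot\frac{\mathbb E[S^2]}{2}.\tag{1}$$
When $\rho$ is close to one, a small error in the arrival rate produces a large error in (1). This suggests that a congested queue should be hard to control when its demand must be learned.

Chen, Hong and Liu (2026a) took this sensitivity as the starting point for LiQUAR, a gradient method that learns a price and a service rate online. They proved an $O(\sqrt T\log T)$ regret bound against the best static decision, assuming that every feasible decision is stable. For the $M/M/1$ queue with fixed capacity and a small holding cost $h$, they also gave a bound that carries a factor $1/(1-\rho)$. That bound requires a price window of width $O(\sqrt h)$ around the optimum to be given in advance.

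Two questions remain. The first concerns the benchmark. A provider who watches the queue can react to it, and in heavy traffic this is worth far more than tuning a static price (Kim and Randhawa 2018). What does it cost to learn the best *dynamic* policy? The second is how this cost depends on congestion. Chen, Hong and Liu (2026b) list regret lower bounds that capture heavy-traffic effects as an open direction, together with weakening the prior information needed for stability.

We answer both questions. Write $K=h^{-1/3}$, which is the scale of the queue under the optimal policy. With fixed capacity, the minimax regret has the following order, up to logarithmic factors.

| Horizon | General service | Exponential service |
|---|---|---|
| $K^3\le T\le K^4$ | $TK^{-2}$ | $TK^{-2}$ |
| $K^4\le T\le K^9$ | $T^{3/5}K^{-2/5}$ | $T^{3/5}K^{-2/5}$ |
| $T\ge K^9$ | $T^{3/5}K^{-2/5}$ | $(KT)^{1/2}$ |

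### 1.1 Challenges

First, the dynamic benchmark has no closed form. Job sizes are revealed only at completion, so the optimal price depends on the attained service of the current job as well as on the queue length.

Second, the queue relaxes more and more slowly as $h\to0$. Bounds that involve a mixing time or a diameter cannot give the right dependence on $h$.

Third, a lower bound must cover policies that steer the queue. A learner could try to hold the queue where it has already learned the right price, and we must show that this is too expensive.

### 1.2 Contributions and organization

- We give an algorithm for joint pricing and capacity sizing whose regret against the optimal dynamic policy is $\tilde O(\sqrt T+T^{3/5}h^{2/15})$, uniformly in small $h$. When service is exponential it also achieves $\tilde O(T^{1/2}h^{-1/6})$, without being told so.
- For fixed capacity and $T\le h^{-4/3}$, we show that a simple two-price algorithm has regret $\tilde O(Th^{2/3})$, which is below $\sqrt T$.
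- We prove matching lower bounds in every regime. They concern realized profit, including all transient effects, and hold for every policy.

Section 2 reviews the literature and Section 3 gives the model. Section 4 presents the algorithms, Section 5 the regret bounds, and Section 6 concludes. All proofs are in the supplementary material.

## 2 Related Literature

**Dynamic pricing and capacity control in queues.** Low (1974), George and Harrison (2001) and Ata and Shneorson (2006) study optimal control with known primitives. Kim and Randhawa (2018) identify the cube-root scale of dynamic pricing and show that two prices attain it up to a logarithm. Qu and Varma (2026) prove sharp versions for the $M/M/1$ queue. The scale $K$ and the two-price rule in Algorithm 2 come from this work.

**Online learning in queues.** Chen, Liu and Hong (2024) and Chen, Hong and Liu (2026a) learn static decisions. The latter also prove a $\sqrt T$ lower bound for the steady-state part of the regret. Jia, Shi and Shen (2024) learn prices for reusable resources.

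Closest to us, Chen, Hong and Liu (2026b) learn threshold policies for a menu of $L$ prices in a birth–death queue with delay-sensitive customers. They obtain the rate $\tilde\Theta(\sqrt{LT})$ over $T$ regenerative cycles, given known service rates and a fixed stability margin.

Anselmi, Gaujal and Rebuffi (2022), Cohen, Subramanian and Zhang (2024) and Weber, Bušić and Zhu (2024) treat Markovian queues with finitely many actions. Yang, Varma and Ying (2025) trade regret against queue length in two-sided markets, using a fluid benchmark. None of these papers determines how the minimax regret depends on congestion.

**Demand learning.** The exponent $3/5$ appears in Chen and Gallego (2021) for pricing with one exogenous covariate. Here the queue plays the role of a covariate, but it is controlled by the learner and its range depends on $h$.

We also use several standard ideas: optimistic planning with doubling (Jaksch, Ortner and Auer 2010), adaptive discretization (Kleinberg, Slivkins and Upfal 2008; Munos 2014), uninformative prices (Broder and Rusmevichientong 2012), and Assouad's method (Tsybakov 2009).

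## 3 Model and Assumptions

A single server works first-in-first-out, starting empty. At time $t$ the provider chooses a price $p_t\in[0,1]\cup\{\infty\}$ and a speed $\mu_t\in\mathcal M$. Customers arrive with intensity $\lambda(p_t)$ and pay $p_t$. The price $\infty$ closes the door: $\lambda(\infty)=0$, and $\lambda(\infty)(\infty-y)$ is read as $0$.

Job sizes are i.i.d. with distribution $G$. The provider observes arrivals and departures, so a size becomes known only when the job is completed. A policy is any predictable, possibly randomized, choice of $(p_t,\mu_t)$. Let $N_t$ count arrivals, let $Q_t$ be the number in the system, and let $W_t$ be the workload. The profit up to time $t$ is
$$\Pi(t)=\int_0^t p_s\,dN_s-\int_0^t\big(c(\mu_s)+hW_s\big)\,ds .$$

Fix $\kappa\in(0,1/5]$. The speed set $\mathcal M=[\underline\mu,\bar\mu]\subset[\kappa,1/\kappa]$ and the cost $c:\mathcal M\to[0,1/\kappa]$ are known. The cost is continuous, convex and nondecreasing. We normalize $c(\underline\mu)=0$, which does not affect regret. Capacity is *fixed* if $\mathcal M=\{1\}$.

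**Assumption 1 (Demand).** Let $\omega(p)=p+\lambda(p)/\lambda'(p)$ denote the marginal revenue.

(a) The curve $\lambda$ is $C^2$ on $[0,1]$, the functions $\lambda$ and $-\lambda'$ take values in $[\kappa,1/\kappa]$, $|\lambda''|\le1/\kappa$, and $2(\lambda')^2-\lambda\lambda''\ge\kappa$.

(b) There is a price $p_0\le1-\kappa$ such that $y_0=\omega(p_0)\ge\kappa$ and $\mu_0=\lambda(p_0)$ maximizes $\mu y_0-c(\mu)$ over $\mathcal M$.

**Assumption 2 (Light-tailed job sizes).** $S>0$, $\mathbb E[S]=1$ and $\mathbb E[e^{\kappa S}]\le2$.

Condition (a) makes revenue strongly concave in the arrival rate. It covers linear, exponential and logit demand. Condition (b) says that $(p_0,\mu_0)$ solves the deterministic version of the problem at full utilization, with profit rate $\bar g=p_0\mu_0-c(\mu_0)$. For fixed capacity, this means that demand is elastic at the market-clearing price. Many feasible decisions are unstable, and the provider does not know which.

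**Regret.** At time $T$ the door closes for good. Let $\tau\ge T$ be the first time after that at which the system is empty. The optimal long-run profit of a provider who knows $(\lambda,G)$ is
$$g^*=\sup_{\text{policies}}\ \limsup_{T\to\infty}\ \mathbb E[\Pi(\tau)]/\mathbb E[\tau].$$
The regret of a policy is
$$R=\mathbb E\big[g^*\tau-\Pi(\tau)\big].\tag{2}$$
Running the clock until $\tau$ stops a policy from collecting fees near $T$ without bearing the congestion they cause. Since $Tg^*-\mathbb E[\Pi(T)]\le R$, our upper bounds also hold for regret measured at time $T$.

Let $R^*(T,h)$ be the infimum, over policies that know $(T,h,\kappa,\mathcal M,c)$, of the supremum of $R$ over all $(\lambda,G)$ satisfying the assumptions. Define $R^*_{\exp}(T,h)$ in the same way with $G$ exponential.

**Conventions.** Throughout, $K=h^{-1/3}$, $\ell=\log T$, $T\ge1/h$ and $h\le h_0$, where $h_0>0$ is small and depends only on $\kappa$. The symbols $\lesssim,\gtrsim,\asymp,O,\Omega$ hide constants that depend only on $\kappa$, and $\tilde O$ also hides a fixed power of $\ell$.

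An event is *negligible* if its probability is $e^{-\Omega(\ell^2)}$. All profits and times have second moments polynomial in $T$, so polynomially many negligible events contribute $O(1)$ to any regret.

## 4 Our Online Learning Algorithms

### 4.1 The planning problem

A *model* has three parts:

- a compact menu of pairs $(l,f)$, each an arrival rate $l\in[0,1/\kappa]$ and a fee $f$, which includes $(0,0)$;
- a size distribution $F$ with a finite exponential moment;
- a cap $B\ge2$ on the number in the system.

Put $\varphi(y)=\max l(f-y)$ over the menu, and $c^*(v)=\max_{\mu\in\mathcal M}\{\mu v-c(\mu)\}$. Let $\varphi_k=\varphi$ for $k<B$ and $\varphi_k=0$ for $k\ge B$. Write $\bar F(s)=\mathbb P(S>s)$, $\bar F_1(s)=\int_s^\infty\bar F$ and $m=\bar F_1(0)$.

In state $(k,s)$ there are $k\ge1$ customers, and the current job has received $s$ units of service. We seek a number $g$ and functions $u_k$ such that, wherever $\bar F>0$,
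$$\begin{gathered}u_k(s)=\int_s^\infty\bar F(t)v_k(t)\,dt,\qquad D_k=u_k(0),\qquad \Delta_k=D_k+\frac{u_{k+1}-u_k}{\bar F},\\ c^*(v_k)+\varphi_k(\Delta_k)=g+h\Big(k-1+\frac{\bar F_1}{\bar F}\Big),\qquad g=\varphi(D_1).\end{gathered}\tag{3}$$
Here $D_k$ is the cost of bringing the queue from $k$ to $k-1$, $\Delta_k$ is the marginal cost of admitting a customer, and $v_k$ is the value of a unit of completed work. For the empty system set $\Delta_0=D_1$ and $v_0=0$. Let $V(k)=D_1+\dots+D_k$.

The *gap* of a decision $(p,\mu)$ in a given state is
$$\Gamma=\big[\varphi_k(\Delta_k)-\lambda(p)(p-\Delta_k)\big]+\big[c^*(v_k)-\mu v_k+c(\mu)\big].\tag{4}$$
A *step* is one service, or one idle period, which may be cut short at a stopping time. Its *loss* is $g$ times its duration, minus its profit, plus the change in $V(Q)$. In this profit each waiting job counts as one unit of workload. Under $G$ this does not change the expected total profit.

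**Proposition 1 (Bellman equation).** Every model has a solution of (3) with $0\le g\le\varphi(0)$ and the following properties.

(a) $0\le D_k\le D_{k+1}$, $\Delta_k\ge D_k$, and $D_k\le\kappa^{-1}\big[m(g+h(k-1))+h\int_0^\infty\bar F_1\big]$.

(b) If $m=1$ and $\varphi(y)+c^*(y)\le g+h(k-1)$, then $D_k\ge y$.

(c) If sizes have distribution $F$, then for every demand curve $\lambda$ and every policy, the expected loss of a step equals the expected time integral of $\Gamma$ over that step.

From now on $\varphi$ refers to the true menu $\{(\lambda(p),p)\}\cup\{(0,0)\}$, and $\psi=\varphi+c^*$. Assumption 1(b) gives $\psi(y_0)=\bar g$.

**Proposition 2 (Regret identities).** Take the true menu, $F=G$ and $B=\lceil1/(\kappa h)\rceil+1$. Then (3) holds with $\varphi_k=\varphi$ for all $k$, and $g=g^*$. With $\Gamma\ge0$ defined accordingly, every policy satisfies
$$R=\mathbb E\int_0^\tau\Gamma_t\,dt,\tag{5}$$
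$$\begin{aligned}\mathbb E[\bar g\tau-\Pi(\tau)]=\mathbb E\int_0^\tau\Big\{&\big[\varphi(y_0)-\lambda(p_t)(p_t-y_0)\big]+\big[c^*(y_0)-\mu_ty_0+c(\mu_t)\big]\\&+y_0\mu_t\mathbf 1(Q_t=0)+hW_t\Big\}\,dt.\end{aligned}\tag{6}$$

### 4.2 Algorithm outline

Our main algorithm, *Optimistic Planning with Adaptive price Levels* (OPAL), maintains a partition of $(0,1]$ into dyadic *cells*. A cell $I$ offers one price, its right endpoint $p_I$. Let $n_I$ be the time for which $I$ has been used, and let $N_I$ be the number of arrivals during that time.

The *checkpoints* of $I$ are the values $n_I=\ell^2,2\ell^2,4\ell^2,\dots,\ell^2|I|^{-4}$. The rate estimate $U_I$ starts at $1/\kappa$. At each checkpoint it is reset to $\min\{1/\kappa,\ N_I/n_I+\ell/\sqrt{n_I}\}$. At its last checkpoint, $I$ is *split* into two halves, which start with no data.

**Algorithm 1 (OPAL).** Set $B=\lceil K\ell^3\rceil$ and start with the single cell $(0,1]$. As a warm-up, serve $\lceil\sqrt T\rceil$ customers one at a time at price $1$, closing the door during each service. Then repeat the following *episode* until time $T$.

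1. **Plan.** Let $F$ be the empirical distribution of the sizes seen so far. Solve (3) with cap $B$ and the menu consisting of $(0,0)$ and the pairs $(U_I,f_I)$, where $f_I=p_I+2|I|^2/\kappa^2$. Mark the solution with hats.
2. **Operate.** Use the smallest speed that maximizes $\mu\hat v-c(\mu)$. If $Q<B$ and $\max_IU_I(f_I-\hat\Delta)>0$, post $p_I$ for a maximizing cell. Otherwise close the door. In states with $\bar F(s)=0$, close the door and use speed $\underline\mu$.
3. **Stop and drain.** Stop when a cell reaches a checkpoint, when the number of observed sizes has doubled, or at time $T$. Then keep the door closed, with the same speed rule, until the system is empty.

### 4.3 A two-price algorithm for short horizons

With fixed capacity and a short horizon, it is better to learn only the market-clearing price.

**Algorithm 2.**

1. Start with $[p^-,p^+]=[0,1]$. While $w=p^+-p^->1/K$, post the midpoint for $\ell^2/w^2$ time units. If at least $\ell^2/w^2$ customers arrive, delete the lowest quarter of the interval. Otherwise delete the highest quarter. After the last round, close the door until the system is empty.
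2. Let $B_0=\lceil K\ell^2\rceil$. Post $p^--1/K$ while idle and throughout each service that starts with at most $B_0$ customers. Post $p^++1/K$ throughout all other services. Truncate both prices to $[0,1]$.

## 5 Regret Analysis

Define
$$r=\min\{TK^{-2},\ T^{3/5}K^{-2/5}\},\qquad r_{\exp}=\min\{r,\ (KT)^{1/2}\}.$$

### 5.1 Regret upper bounds

**Proposition 3 (Two prices).** With fixed capacity, Algorithm 2 satisfies $R\le\mathbb E[\bar g\tau-\Pi(\tau)]\lesssim\ell^2TK^{-2}$. For every $(\mathcal M,c)$, we have $0\le\bar g-g^*\lesssim K^{-2}\log^2K$.

By (6), the optimal policy therefore idles for a fraction $O(K^{-2}\log^2K)$ of the time, and it keeps its prices close to $p_0$.

For an episode of OPAL that starts with $n$ observed sizes, let $\vartheta=\int_0^\infty(1+s)|\bar F(s)-\bar G(s)|\,ds$. Call its plan *accurate* if $\vartheta\le\ell^6/\sqrt n$ and every current cell that has reached a checkpoint satisfied $|N_I/n_I-\lambda(p_I)|\le\ell/\sqrt{n_I}$ at its latest one.

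**Proposition 4 (Optimism).** An accurate plan satisfies $g^*-\hat g\le\tilde O(\vartheta)+O(1/T)$.

**Proposition 5 (Regret in terms of split cells).** The regret of OPAL satisfies
$$R=\tilde O\Big(\sqrt T+\mathbb E\sum_{P\text{ split}}|P|^{-2}\Big).$$

A cell is split only after long use. By (5) and (6), a policy with small regret cannot spend long far from the optimal prices. Combining this with Proposition 5 gives an inequality that bounds $R$ in terms of itself, and solving it yields the following theorem.

**Theorem 1 (Regret upper bound).** For every $(\mathcal M,c)$, OPAL has regret $\tilde O(\sqrt T+r)$. If $G$ is exponential, its regret is $\tilde O(\sqrt T+r_{\exp})$.

### 5.2 Regret lower bounds

Call adjustable capacity *regular* if $[1-\kappa,1+\kappa]\subset\mathcal M$, $c$ is $C^2$ with $\kappa\le c''\le1/\kappa$, and $c'(1)=1/4$. The last condition matches the cost to the base demand curve in our construction. An example is $c(\mu)=(\mu^2-\frac14)/8$ on $[\frac12,2]$.

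**Theorem 2 (Regret lower bound).** With fixed capacity, $R^*\gtrsim r$ and $R^*_{\exp}\gtrsim r_{\exp}$. With regular adjustable capacity, $R^*\gtrsim\sqrt T+r$ and $R^*_{\exp}\gtrsim\sqrt T+r_{\exp}$. The bounds on $R^*$ hold even if job sizes are known to be deterministic.

### 5.3 Minimax regret in heavy traffic

With fixed capacity, use Algorithm 2 when $T\le K^4$, where $r=r_{\exp}=TK^{-2}$. Use OPAL when $T>K^4$, where $\sqrt T\le r_{\exp}$. Together with Theorem 2, this gives our main result.

**Theorem 3 (Minimax regret).** Let $h\le h_0$ and $T\ge1/h$. With fixed capacity, up to a constant depending on $\kappa$ and a fixed power of $\log T$,
$$R^*(T,h)\ \text{ has order }\ \min\{Th^{2/3},\ T^{3/5}h^{2/15}\},$$
$$R^*_{\exp}(T,h)\ \text{ has order }\ \min\{Th^{2/3},\ T^{3/5}h^{2/15},\ T^{1/2}h^{-1/6}\}.$$
With regular adjustable capacity, each order increases by the additive term $\sqrt T$.

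**Remark 1 (The three regimes).** Optimal prices mostly lie in a window of width about $1/K$. Before time $K^4$, the curvature of demand on this window cannot be detected. After that, the provider faces a nonparametric problem on the window, which shrinks as traffic grows. With exponential service the window contains only about $K$ optimal prices. After time $K^9$ these are learned separately, each at cost $\sqrt{T/K}$. For a given $T$, the rate $r_{\exp}$ peaks at $K=T^{1/9}$, where it equals $T^{5/9}$.

**Remark 2 (The static benchmark).** By (1) and (6), a static decision earns at most $\bar g-y_0\mu(1-\rho)-h\rho/(2(1-\rho))\le\bar g-\Omega(\sqrt h)$ per unit of time. With fixed capacity, Proposition 3 and Theorem 1 show that our policy earns at least $\bar g-h^{2/3}\,\mathrm{polylog}(1/h)$ on average over $[0,T]$. So for every $T\ge1/h$, the learner earns $\Omega(T\sqrt h)$ *more* than the best static price chosen with full information.

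**Remark 3 (The final drain).** The optimal informed policy has zero gap before $T$, and its queue is $\tilde O(K)$ by the proof of Proposition 4. Its regret (2) is therefore $\tilde O(K)$. This is of smaller order than our rates unless $T$ is within logarithmic factors of $K^3$.

## 6 Conclusions

We have determined how the cost of learning to control a single-server queue depends on congestion. The sensitivity in (1) does not carry over to the regret, because feedback from the queue corrects errors in the level of demand. What remains to be learned is the shape of demand near capacity, and heavy traffic narrows the range of prices on which that shape matters.

We have not optimized the logarithmic factors or studied the computational cost of solving (3). Smoother demand, renewal arrivals, many servers and delay-sensitive customers remain open.

---

# SUPPLEMENTARY MATERIAL

Section A proves Propositions 1–5 and Theorem 1. Section B proves Theorem 2.

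## A Proofs of Main Results

### A.1 Proof of Proposition 1

Let $\Xi$ be the inverse of $c^*$. It is increasing, has slopes in $[\kappa,1/\kappa]$, and satisfies $\Xi(0)=0$.

**One level.** For numbers $x,D$ and a function $\tilde u$, consider the equation
$$-u'=\bar F\;\Xi\Big(x+h\frac{\bar F_1}{\bar F}-\varphi\Big(D+\frac{\tilde u-u}{\bar F}\Big)\Big),\tag{7}$$
where $u$ vanishes at the right end of the support of $F$. The right side is nonincreasing and $\kappa^{-2}$-Lipschitz in $u$.

Let $\bar u_x$ be the solution with $\varphi$ replaced by $0$. It is a supersolution of (7). If $a\le\Xi(x-\varphi(D))$ and $\tilde u\ge a\bar F_1$, then $a\bar F_1$ is a subsolution. The solutions on $[0,n]$ with terminal value $a\bar F_1(n)$ therefore increase as $n$ tends to the end of the support. Their limit is a solution $U(x,D,\tilde u)$ with
$$a\bar F_1\le U\le\bar u_x.\tag{8}$$

Consider two solutions whose data differ by $(\delta x,\delta D,\delta\tilde u)$. Their difference solves a linear equation, and so equals
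$$\int_s^\infty e^{-\int_s^t\nu}\big\{\xi\bar F\,\delta x+\nu(\bar F\,\delta D+\delta\tilde u)\big\}(t)\,dt$$
for some measurable functions $\xi\in[\kappa,1/\kappa]$ and $\nu\in[0,\kappa^{-2}]$. Hence $U$ is unique, and it is continuous and nondecreasing in each argument.

At $s=0$, the coefficient of $\delta D$ is the probability that a Poisson process with intensity $\nu$ has a point before $S$. This is at most $1-\mathbb E[e^{-S/\kappa^2}]<1$. So $D=U(x,D,\tilde u)(0)$ has a unique solution. This fixed point and the resulting function are continuous and nondecreasing in $(x,\tilde u)$.

**All levels.** Given $g\ge0$, put $x_k=g+h(k-1)$. Set $u_k=\bar u_{x_k}$ for $k\ge B$. For $k<B$, set $u_k=U(x_k,D_k,u_{k+1})$, where $D_k$ is the fixed point.

We have $u_{B-1}\le\bar u_{x_{B-1}}\le u_B$, so downward induction gives $u_k\le u_{k+1}$ for all $k$. Hence $D_k\le D_{k+1}$ and $\Delta_k\ge D_k$, which implies
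$$u_k\ge\Xi\big(x_k-\varphi(D_k)\big)\bar F_1.\tag{9}$$

We claim that
$$y\le m\,\Xi(x_k-\varphi(y))\quad\Longrightarrow\quad D_k\ge y.\tag{10}$$
For $k\ge B$ this follows from $D_k\ge m\,\Xi(x_k)$. For $k<B$, downward induction gives $D_{k+1}\ge y$. By (9), $u_{k+1}\ge a\bar F_1$ with $a=\Xi(x_k-\varphi(y))$. Then (8) gives $U(x_k,y,u_{k+1})(0)\ge am\ge y$, so the fixed point is at least $y$. For $m=1$, (10) is statement (b).

The function $g\mapsto g-\varphi(D_1)$ is continuous and is nonpositive at $g=0$. At $g=\varphi(0)$ it is nonnegative, because (10) gives $D_1\ge0$. So it has a root in $[0,\varphi(0)]$. At the root, (9) gives $D_1\ge0$. The upper bound in (a) follows from $u_k\le\bar u_{x_k}$.

**Proof of (c).** For an idle period the claim follows from $g=\varphi(D_1)$.

Now take a service that starts with $k$ customers, and use the attained service $s$ as the clock. Until the service ends, the policy sees only arrivals. We may therefore define $(Q_s,p_s,\mu_s)$ for all $s\ge0$, independently of the size $S$, with arrival intensity $\lambda(p_s)/\mu_s$. An arrival that finds $j$ customers raises $V(Q-1)$ by $D_j$. Averaging over $S$, the expected loss is
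$$-D_k+\mathbb E\int_0^\infty\frac{\bar F(s)\big[g+c(\mu_s)+h(Q_s-1)-\lambda(p_s)(p_s-D_{Q_s})\big]+h\bar F_1(s)}{\mu_s}\,ds.\tag{11}$$
Dynkin's formula for $u_{Q_s}(s)$ gives
$$D_k=\mathbb E\int_0^\infty\Big[\bar Fv_{Q_s}-\frac{\lambda(p_s)}{\mu_s}\big(u_{Q_s+1}-u_{Q_s}\big)\Big]ds.$$
Substituting this into (11) and using (3) yields $\mathbb E\int_0^\infty\bar F\,\Gamma/\mu_s\,ds$. This is the expected integral of $\Gamma$ in real time. ∎

### A.2 Proof of Proposition 2

For $k\ge B$ we have $\Delta_k\ge D_k\ge\kappa h(k-1)\ge1$, so $\varphi(\Delta_k)=0$. Thus (3) holds with $\varphi_k=\varphi$ for all $k$. Summing Proposition 1(c) over the steps in $[0,\tau]$ gives $\mathbb E[g\tau-\Pi(\tau)]=\mathbb E\int_0^\tau\Gamma_t\,dt\ge0$.

The policy that makes both brackets in (4) vanish keeps $Q\le B$. Its gap is zero before $T$ and bounded after $T$, and $\mathbb E[\tau-T]=o(T)$. Hence $g=g^*$, and (5) follows.

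By Wald's identity, the expected number of arrivals equals the expected work done:
$$\mathbb E\int_0^\tau\lambda(p_t)\,dt=\mathbb E\int_0^\tau\mu_t\mathbf 1(Q_t>0)\,dt.$$
Together with $\bar g=\varphi(y_0)+c^*(y_0)$, this gives (6). The argument applies between any two stopping times at which the system is empty. It also applies if the curve $\lambda$ is changed while $\varphi$, $y_0$ and $\bar g$ are kept. ∎

### A.3 Two technical lemmas

For $y\ge0$, let $p^*(y)$ maximize $\lambda(p)(p-y)$ over $p\in[0,1]$.

**Lemma 1 (Quadratic growth).** For $y\ge0$ and $p\in[0,1]$,
$$\varphi(y)-\lambda(p)(p-y)\gtrsim(p-p^*(y))^2,\qquad \psi(y)-\bar g\gtrsim\min\{(y-y_0)^2,1\}.$$

*Proof.* The derivative of $\lambda(p)(p-y)$ is $\lambda'(p)(\omega(p)-y)$. Also $\omega(0)<0$ and $\omega'=(2(\lambda')^2-\lambda\lambda'')/(\lambda')^2\asymp1$. So $p^*(y)=\omega^{-1}(\min\{y,\omega(1)\})$, and the first bound follows by integration.

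Since $c^*(y)\ge c^*(y_0)+\mu_0(y-y_0)$, we have $\psi(y)-\bar g\ge\varphi(y)-\lambda(p_0)(p_0-y)$. Now apply the first bound and $p_0\le1-\kappa$. ∎

**Lemma 2 (Queue bound).** Suppose that $\lambda(p)/\mu\le1-\Omega(1/K)$ throughout every service that starts with at least $k_0\ge2$ customers. Then, for each $n$, the event that $Q$ reaches $k_0+K\ell^2$ during the $n$th service is negligible, uniformly in $n$.

*Proof.* Let the $n$th service start with $k_n$ customers and contain $A_n$ arrivals, so that $k_{n+1}=\max\{1,k_n-1+A_n\}$. Let $\theta$ be a sufficiently small multiple of $1/K$.

If the intensity per unit of work is at most $a\le\kappa^{-2}$, then, conditionally on the past,
$$\mathbb E[e^{\theta A_n}]\le\mathbb E[e^{(e^\theta-1)aS}]\le e^{\theta a+O(\theta^2)}.$$
It follows that
$$\mathbb E[e^{\theta k_{n+1}}]\le\big(1-\Omega(K^{-2})\big)\,\mathbb E[e^{\theta k_n}]+O(e^{\theta k_0}).$$
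Hence $\mathbb E[e^{\theta(k_n+A_n)}]\lesssim K^2e^{\theta k_0}$ for all $n$, and Markov's inequality finishes the proof. ∎

### A.4 Proof of Proposition 3

Dividing (6) by $\mathbb E[\tau]$ shows that $g^*\le\bar g$.

**Stage 1.** Suppose a round deletes $p_0$. Then the rate at the midpoint differs from $1$ by at least $\kappa w/4$, and the arrival count falls on the wrong side of $\ell^2/w^2$. By the Poisson tail bound, such a failure is negligible.

Up to the first failure, $|\lambda(p_t)-1|\lesssim w$ and the revenue rate is at least $\bar g-O(w)$. The rounds last $O(K^2\ell^2)$ time in total, and they lose revenue $O(\sum\ell^2/w)=O(K\ell^2)$.

The drift of the net input integrates to $O(K\ell^2)$ in absolute value, and the maximum of its martingale part is $O(K\ell)$ in $L^2$. So the maximum workload is $O(K\ell^2)$ in $L^2$. The drain therefore takes expected time $O(K\ell^2)$, and the total holding cost is $O(\ell^4)$. Since $T\ge K^3$, Stage 1 contributes $O(\ell^2TK^{-2})$.

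**Stage 2.** We allow any constant speed $\mu_0$, and assume that $p_0\in[p^-,p^+]$. Both prices are within $2/K$ of $p_0$, and their values of $\lambda/\mu_0$ are $1+\Omega(1/K)$ and $1-\Omega(1/K)$. We bound the terms of (6).

Before $T$, the first bracket is $O(K^{-2})$ and the second is zero. By Lemma 2, $Q\lesssim B_0$ except on a negligible event. So the holding cost is $O(hB_0T)=O(\ell^2TK^{-2})$, and the final drain costs $O(B_0)$.

It remains to bound the idle time. Use the notation of Lemma 2, with the door left open after $T$, and let $\theta$ be a small multiple of $1/K$. If $k_n\le B_0$, then $\mathbb E[e^{-\theta(A_n-1)}]\le1$. Let $I_n=\mathbf 1(k_n-1+A_n=0)$. Conditionally on the past,
$$\mathbb E\big[e^{-\theta k_{n+1}}+(1-e^{-\theta})I_n\big]\le e^{-\theta k_n}+e^{-\theta B_0}.$$
Summing over the services that start before $T$ gives $\mathbb E\sum I_n\lesssim K$. Each idle period has mean at most $1/\kappa$, so the expected idle time is $O(K)$. This proves the first claim.

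For the second claim, run Stage 2 from time $0$ with $p^-=p^+=p_0$, speed $\mu_0$ and $T=K^3$. By (5), $(\bar g-g^*)T\le\mathbb E[\bar g\tau-\Pi(\tau)]\lesssim\ell^2TK^{-2}$. ∎

### A.5 Proof of Proposition 4

For an accurate plan, $\vartheta\le1$, because the warm-up ensures $n\ge\sqrt T$. Proposition 1(a) then gives $\hat g\lesssim1$ and $\hat D_k=\tilde O(1)$ for $k\le B$.

Formula (11) is valid for any size distribution, and the law of $(Q_s,p_s,\mu_s)$ in it does not depend on that distribution. Therefore:

(S) *For any policy that keeps $Q\le B$, the expected loss of a service, computed with $(\hat g,\hat V)$, changes by $\tilde O(\vartheta)$ when $F$ is replaced by $G$.*

**The estimated menu dominates the true one.** We show that $\hat\varphi\ge\varphi$ on $[0,\infty)$. For $y\ge1$ we have $\varphi(y)=0$. For $y<1$, let $I$ be the cell containing $p^*(y)$, so that $p_I\ge p^*(y)>y$.

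Either $p^*(y)=1=p_I$, or the derivative of $\lambda(p)(p-y)$ vanishes at $p^*(y)$. The second derivative is at most $3/\kappa$ in absolute value. In both cases, since $U_I\ge\lambda(p_I)\ge\kappa$,
$$U_I(f_I-y)\ge\lambda(p_I)(p_I-y)+2|I|^2/\kappa\ge\varphi(y).$$

**The cap is harmless.** Let $y_+>y_0$ solve $\psi(y_+)=\bar g+K^{-2}$. Lemma 1 gives $y_+-y_0\lesssim1/K$. By Proposition 3, there is $k_0\lesssim K\ell^2$ with $g^*+h(k_0-1)\ge\psi(y_+)$.

For $k\ge k_0$, Proposition 1 gives $\Delta_k\ge y_+$ in the true model, and then (3) gives $v_k\ge y_+$. For the optimal decision, $-\lambda(p)$ is a subgradient of $\varphi$ at $\Delta_k$, and $\mu$ is a subgradient of $c^*$ at $v_k$. By convexity,
$$\mu-\lambda(p)\ge\frac{\psi(y_+)-\psi(y_0)}{y_+-y_0}\gtrsim\frac1K.$$

Let $\pi$ be the optimal policy, modified to close the door when $Q=B$. Its true gap is zero when $Q<B$ and is $O(1)$ when $Q=B$. Since $B\ge k_0+K\ell^2$, Lemma 2 and the Cauchy–Schwarz inequality show that its expected gap integral is $O(1/T)$ per service.

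The policy $\pi$ keeps the door open when idle. Indeed, $g^*=0$ would force $D_1\ge1$, whereas Proposition 1(a) would give $D_1\lesssim h$. The same argument shows that $\hat g>0$.

**Comparison.** Run $\pi$, with no horizon, until the time $t_n$ of the $n$th completion. In the true model, Proposition 1(c) and $V\ge0$ give
$$\mathbb E[g^*t_n-\Pi(t_n)]\lesssim n/T.$$
In the estimated model every gap of $\pi$ is nonnegative, because $\hat\Delta\ge0$ and $\hat\varphi\ge\varphi$ on $[0,\infty)$. So Proposition 1(c) and (S) give
$$\mathbb E[\hat gt_n-\Pi(t_n)]\ge-\hat V(B)-n\,\tilde O(\vartheta).$$
Subtract the two bounds, use $\mathbb E[t_n]\ge\kappa n$, and let $n\to\infty$. ∎

### A.6 Proof of Proposition 5

**A good event.** Outside a negligible event, all of the following hold:

- there are $O(T)$ arrivals;
- all job sizes, and all idle periods with an open door, are at most $\ell^2$;
- all plans are accurate.

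For accuracy, note that the arrivals of a cell form a Poisson process in the clock $n_I$, and that only polynomially many cells and checkpoints can occur. The bound on $\vartheta$ follows from the bound on the sizes and the inequality $\mathbb P(\sup|\bar F-\bar G|>x)\le2e^{-2nx^2}$ (Massart 1990), taken with $x=\ell/\sqrt n$ for each $n$.

The warm-up costs $O(\sqrt T)$. Accuracy is determined at the start of an episode, so we may condition on it.

**One episode.** Take an episode with an accurate plan. While cell $I$ is in use, $0\le\hat\Delta\le f_I$, and the gap in the estimated model is
$$(U_I-\lambda(p_I))(f_I-\hat\Delta)+\lambda(p_I)(f_I-p_I)\lesssim\frac{\ell}{\sqrt{\max\{\ell^2,n_I\}}}+|I|^2.$$
The gap is zero when the plan closes the door, and it is $O(1)$ during the drain. Let $\beta_t=O(1)$ denote these bounds, with $\beta_t=0$ in states where $\bar F(s)=0$.

By (S) and Proposition 1(c), the expected loss of a service is at most
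$$\mathbb E\int_0^\infty\frac{\bar F\beta}{\mu}\,ds+\tilde O(\vartheta)\le\mathbb E\int_0^\infty\frac{\bar G\beta}{\mu}\,ds+\tilde O(\vartheta).$$
The last integral is the expected integral of $\beta$ over the actual service.

The episode starts and ends empty, so the $\hat V$ terms cancel. Let it have duration $t_e$ and contain $N_e$ services. By Proposition 4, its conditional expected regret is at most the conditional expectation of
$$\int\beta_t\,dt+\tilde O(\vartheta)(N_e+t_e)+O(t_e/T).\tag{12}$$

**Summing over episodes.** We work on the good event. Each cell has $O(\ell)$ checkpoints, and the number of observed sizes doubles $O(\ell)$ times. So the number of episodes is $\tilde O(1)$ times the number of cells ever created. We bound the terms of (12) in turn.

- The use of cell $I$ contributes $O(\ell^2|I|^{-2})$ to $\int\beta$, since $n_I\le\ell^2|I|^{-4}$. Each drain contributes $\tilde O(B)$.
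- Because $\hat g>0$, the door is open when idle, so $t_e=\tilde O(N_e+1)$.
- An episode that starts with $n$ observed sizes has $N_e\le n+B$ and $\vartheta\le\ell^6/\sqrt n$. So the second term sums to $\tilde O(\sqrt T)$, plus $\tilde O(B)$ per episode.
- The third term sums to $\tilde O(1)$.

Altogether,
$$R=\tilde O\Big(\sqrt T+\mathbb E\sum_I\big(|I|^{-2}+B\big)\Big),$$
where the sum is over all cells ever created.

Fewer than $2\sqrt B$ dyadic cells have $|I|^{-2}<B$. They contribute $O(B^{3/2})=\tilde O(\sqrt T)$, because $T\ge K^3$. For the other cells, $B\le|I|^{-2}$. Finally, $\sum_I|I|^{-2}=1+8\sum_{P\text{ split}}|P|^{-2}$. ∎

### A.7 Proof of Theorem 1

Fix a finite set $\mathcal Z$ of prices, and numbers $b\in(0,1]$ and $M\ge1$. A split cell $P$ has been used for time at least $|P|^{-4}$. Sort the split cells into three groups.

- Those with $|P|\le b$ contribute at most $Tb^2$ to $\sum|P|^{-2}$.
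- Those with $|P|>b$ and $\operatorname{dist}(p_P,\mathcal Z)<M|P|$ number at most $|\mathcal Z|(2M+1)$ at each scale. They contribute $O(|\mathcal Z|Mb^{-2})$.
- The rest satisfy $|P|^{-2}\le M^{-2}|P|^{-4}\operatorname{dist}(p_P,\mathcal Z)^2$.

Proposition 5 therefore gives, for some $L=\tilde O(1)$ with $L\ge1$,
$$R\le L\Big(\sqrt T+Tb^2+|\mathcal Z|Mb^{-2}+M^{-2}\,\mathbb E\int_0^T\operatorname{dist}(p_t,\mathcal Z)^2\,\mathbf 1(p_t<\infty)\,dt\Big).\tag{13}$$

**General service.** Take $\mathcal Z=\{p_0\}$. By (6), Lemma 1 and Proposition 3, the expectation in (13) is $O(R+\ell^2TK^{-2})$.

Take $M=C\sqrt L\max\{1,1/(Kb)\}$, with $C$ large enough that the coefficient of $R$ on the right is at most $1/2$. Since $R$ is finite,
$$R=\tilde O\big(\sqrt T+Tb^2+b^{-2}+K^{-1}b^{-3}\big).$$
The choice $b=\max\{T^{-1/4},(KT)^{-1/5}\}$ gives $R=\tilde O(\sqrt T+T^{3/5}K^{-2/5})$. This is $\tilde O(\sqrt T+r)$, because $T^{3/5}K^{-2/5}\le\sqrt T$ when $T\le K^4$.

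**Exponential service.** Here $\Delta_k(s)=D_{k+1}$ does not depend on $s$ (see the proof of Lemma 3). Take $\mathcal Z=\{p^*(D_{k+1}):0\le k<B\}$. By (5) and Lemma 1, the expectation in (13) is $O(R)$. With $M=C\sqrt L$ and $b=(K/T)^{1/4}$ we obtain $R=\tilde O(\sqrt{KT})$. Combining this with the general bound proves the theorem. ∎

## B Regret Lower Bound

In this section $G$ is either the point mass at $1$ or the exponential distribution. Let $X_t=W_t$ in the first case and $X_t=Q_t$ in the second. The state $X_t$ is observed, it jumps up by $1$ at each arrival, and the holding cost rate may be taken to be $hX_t$. For a set $\mathcal A$ of states, $|\mathcal A|$ denotes its Lebesgue measure in the first case and its cardinality in the second.

For one policy under two demand curves, the likelihood formula for point processes (Brémaud 1981) bounds the Kullback–Leibler divergence between the histories on $[0,T]$:
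$$\mathrm{KL}(\mathbb P_\lambda\|\mathbb P_{\tilde\lambda})\le\kappa^{-1}\,\mathbb E_\lambda\int_0^T\big(\lambda(p_t)-\tilde\lambda(p_t)\big)^2dt.\tag{14}$$
We also use Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$.

### B.1 Properties of the optimal policy and of the queue

**Lemma 3 (Marginal cost).** The marginal cost in state $x$ is $\Delta(x)=\Phi(g^*+hx)$, where
$$\Phi(z)=\inf\mathbb E\big[z\tau_0-\Pi(\tau_0)\big].$$
Here the system starts at $X=1$, $\tau_0$ is its first emptying time, and the infimum is over policies with bounded $X$ and $\mathbb E[\tau_0]<\infty$. The function $\Phi$ is concave and nondecreasing. Moreover, $\bar g-g^*\lesssim K^{-2}$.

*Proof.* For exponential sizes, downward induction and the uniqueness in Section A.1 give $u_k(s)=D_ke^{-s}$, $\Delta_k=D_{k+1}$ and $v_k=D_k$. For unit sizes, extend $V$ by $V(k-s)=V(k-1)+u_k(s)$. In both cases (3) becomes
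$$g^*+hx=\varphi(\Delta(x))+c^*(V'(x)),\qquad\Delta(x)=V(x+1)-V(x).\tag{15}$$
Here $V'$ is the derivative for unit sizes and the backward difference for exponential sizes, with $V'(0)=0$.

Apply Dynkin's formula from state $x+1$ until the first visit to $x$. It shows that $\Delta(x)$ is the minimum of $\mathbb E[g^*\cdot\text{time}-\text{profit}]$ over this passage. During the passage, $X-x$ behaves like a busy period with an extra holding cost rate $hx$. Hence $\Delta(x)=\Phi(g^*+hx)$. As an infimum of increasing affine functions, $\Phi$ is concave and nondecreasing.

By (15), $V'$ is nondecreasing, so $V'(x)\ge\Delta(x-1)$ for $x\ge1$. Let $\delta=\bar g-g^*$, and suppose $\delta>0$. For integers $1\le x\le\delta/(2h)$, Proposition 1(a) gives $0\le\Delta(x)\lesssim1$. Then (15) and Lemma 1 give
$$c^*(\Delta(x))-c^*(V'(x))=\psi(\Delta(x))-g^*-hx\gtrsim\delta+(\Delta(x)-y_0)^2.$$
Since $c^*$ is increasing and Lipschitz, it follows that
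$$\Delta(x)-\Delta(x-1)\gtrsim\delta+(\Delta(x)-y_0)^2.$$

So $O(\delta^{-1/2})$ of these integers have $|\Delta(x)-y_0|\le\sqrt\delta$. For each $i\ge0$, the number with $|\Delta(x)-y_0|\in(2^i\sqrt\delta,2^{i+1}\sqrt\delta]$ is $O(1+2^{-i}\delta^{-1/2})$, and only $O(\log(2+1/\delta))$ values of $i$ occur. Summing gives $\delta/h\lesssim\delta^{-1/2}$, that is, $\delta\lesssim K^{-2}$. ∎

The next lemma, a version of Tanaka's formula, shows that concentrating the queue on few states requires a large drift.

**Lemma 4 (Occupation times).** Let
$$Z=\int_0^T\big(|\lambda(p_t)-\mu_t|+\mu_t\mathbf 1(X_t=0)\big)\,dt.$$
Under any policy, the time spent in a set $\mathcal A$ of positive states before $T$ is at most $O(|\mathcal A|Z)+Y_{\mathcal A}$, where $Y_{\mathcal A}\ge0$ and $\mathbb E[Y_{\mathcal A}]\lesssim|\mathcal A|\sqrt T$.

*Proof.* Let $f(x)=(a-x)^+$ with $a>0$. Since $X_0=0$, we have $f(X_T)\le f(X_0)$. Below, $M_a$ is the value at time $T$ of a martingale with $\mathbb E[M_a^2]\lesssim T$.

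For exponential sizes, the generator applied to $f$ equals
$$(\mu-\lambda)\mathbf 1(x<a)-\mu\mathbf 1(x=0)+\mu\mathbf 1(x=a).$$
Hence $\int_0^T\mu_t\mathbf 1(X_t=a)\,dt\le Z+|M_a|$. Sum over $a\in\mathcal A$.

For unit sizes, use $f(x+1)-f(x)=-\mathbf 1(x<a)+(x+1-a)\mathbf 1(a-1<x<a)$. The same expansion gives
$$\sum_{\text{arrivals}}(X_{t-}+1-a)\,\mathbf 1(a-1<X_{t-}<a)\le Z+|M_a|.$$
So at most $2(Z+|M_a|)$ arrivals find the state in $[a-\frac12,a)$.

Each downcrossing of a level $x$ is preceded by its own upcrossing, which is an arrival that finds the state in $[x-1,x]$. Three of the intervals above cover $[x-1,x]$. The time spent in $\mathcal A$ is at most $1/\kappa$ times the integral over $x\in\mathcal A$ of the number of downcrossings of $x$. ∎

### B.2 The demand class

Capacity is now fixed or regular. The base curve is $\lambda^\circ(p)=\frac52-2p$, and a circle marks its quantities. It has $p_0=\frac34$, $\mu_0=1$ and $y_0=\frac14$. Let $\bar g$ denote its deterministic profit rate. Direct calculation gives
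$$\varphi^\circ(y_0)-\lambda^\circ(p)(p-y_0)=\tfrac12(\lambda^\circ(p)-1)^2,\qquad c^*(y_0)-\mu y_0+c(\mu)\gtrsim(\mu-1)^2,\tag{16}$$
and $\psi^\circ(y)-\bar g\lesssim(y-y_0)^2$ near $y_0$. Let $p^\circ(x)=\min\{1,\frac12\Delta^\circ(x)+\frac58\}$ be the best price in $[0,1]$ in state $x$.

We use a large constant $A$ and small constants $\eta,\gamma,\gamma'$. They are chosen in this order, depend only on $\kappa$, and are all fixed before $h_0$. The symbol $\lesssim_A$ allows constants that depend on $A$.

**The window.** Let $\mathcal W=\{x:|\Delta^\circ(x)-\frac14|\le A/K\}$. By Lemma 3 and Proposition 1(b), there is an integer $\bar x\lesssim_AK$ with $\Delta^\circ(\bar x)\ge\frac14+2A/K$. So $\mathcal W\subset[0,\bar x)$. By concavity, there is a constant $C_A\ge1$ with
$$|p^\circ(x')-p^\circ(x)|\ge\frac{|x'-x|}{C_AK^2}\qquad(x\in\mathcal W,\ x'\le\bar x).\tag{17}$$
Call a state $x\in\mathcal W$ *interior* if $x\ge\min\mathcal W+\eta K$.

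**The perturbations.** Let $\chi$ be an odd $C^2$ function supported on $[-1,1]$, with $|\chi(u)|\le|u|$ everywhere and $\chi(u)=u$ for $|u|\le1-\eta$. For $\sigma\in\{\pm1\}^J$, set
$$\lambda_\sigma(p)=\lambda^\circ(p)+\varepsilon b\sum_{j=1}^J\sigma_j\,\chi\Big(\frac{p-z_j}{b}\Big).$$
We use two designs.

- **Design I.** Take $b=\gamma\min\{1/K,(KT)^{-1/5}\}$ and $\varepsilon=\gamma b$. The $J=\lceil A/(2Kb)\rceil$ centers $z_j$ are $2b$ apart, and the intervals $[z_j-b,z_j+b]$ cover $[\frac34-\frac A{2K},\frac34+\frac A{2K}]$. We use this design for unit sizes, and for exponential sizes when $b\ge A/(\eta K^2)$.
- **Design II.** In the remaining exponential case, $T\ge(\gamma\eta/A)^5K^9$. The centers are the prices $p^\circ(x)$ of the interior states. Take $b=1/(2C_AK^2)$ and $\varepsilon=\gamma'(K/T)^{1/4}$.

In both designs the bumps have disjoint interiors, $\varepsilon/b$ and $Kb$ are as small as we wish, and $J\lesssim_A1/(Kb)$. Every $\lambda_\sigma$ satisfies Assumption 1, with $p_0$ and $y_0$ moved by $O(\varepsilon)$.

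Let $\mathcal A_j$ be the set of interior states with $|p^\circ(x)-z_j|\le(1-\eta)b$. By (17),
$$|\mathcal A_j|\lesssim_AK^2b,\qquad\Big|\mathcal W\setminus\bigcup_j\mathcal A_j\Big|\lesssim_A\eta K.\tag{18}$$
For exponential sizes in Design I, this uses $K^2b\ge1$ and $J\le\eta K$.

**Lemma 5 (Separation).** We have $|g_\sigma-g^\circ|\le2\varepsilon b$, where $g_\sigma$ is the optimal profit rate under $\lambda_\sigma$. In a state $x\in\mathcal A_j$, the gap under $\lambda_\sigma$ is $\Omega(\varepsilon^2)$ in each of two cases: $\sigma_j=+1$ and $p<p^\circ(x)$; or $\sigma_j=-1$ and $p\ge p^\circ(x)$, including $p=\infty$.

*Proof.* The curves $\lambda_\sigma$ and $\lambda^\circ$ have the same range, and prices that give equal rates differ by at most $\varepsilon b/2$. So any policy for one curve can be imitated under the other, with the same queue and with revenue rates within $\zeta=2\varepsilon b$.

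Hence $|g_\sigma-g^\circ|\le\zeta$ and $\Phi^\circ(z-\zeta)\le\Phi_\sigma(z)\le\Phi^\circ(z+\zeta)$. With $z=g^\circ+hx$, this gives
$$\Phi^\circ(z-2\zeta)\le\Delta_\sigma(x)\le\Phi^\circ(z+2\zeta).$$

For an interior state, $z$ exceeds $g^\circ+h\min\mathcal W$ by at least $\eta K^{-2}\ge2\zeta$. Between these two points, $\Phi^\circ$ rises by at most $2A/K$. Concavity gives
$$|\Delta_\sigma(x)-\Delta^\circ(x)|\le4AK\zeta/\eta\le\varepsilon/100.$$

For $x\in\mathcal A_j$, the derivative of $\lambda_\sigma(p)(p-\Delta_\sigma(x))$ at $p=p^\circ(x)$ equals
$$\sigma_j\varepsilon\big(p^\circ(x)-\Delta_\sigma(x)\big)+2\big(\Delta_\sigma(x)-\Delta^\circ(x)\big)+O(\varepsilon b).$$
Since $p^\circ(x)-\Delta_\sigma(x)=\frac12+O(A/K)$, this derivative has sign $\sigma_j$ and size at least $\varepsilon/4$. So the maximizer lies on the $\sigma_j$ side of $p^\circ(x)$, at distance $\Omega(\varepsilon)$. Lemma 1 gives the claim for finite prices. Closing the door has gap $\Omega(1)$. ∎

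### B.3 Proof of the bounds $r$ and $r_{\exp}$

Fix a policy, and draw $\sigma$ uniformly. In this subsection $\mathbb E$ includes the average over $\sigma$, and $\bar R$ is the average regret. We show that $\bar R\gtrsim\varepsilon^2T$. This suffices, because $\varepsilon^2T=\gamma^4r$ in Design I and $\varepsilon^2T=(\gamma')^2\sqrt{KT}$ in Design II. We may assume that $\bar R\le\varepsilon^2T\le TK^{-2}$. Note that $\mathbb E[\tau]\lesssim T$ under each $\lambda_\sigma$.

**Step 1: Prices stay near the base prices.** Let $d(p)=|p-z_j|$ if $p$ is within $b$ of a center $z_j$, and $d(p)=0$ otherwise. Then $|\lambda_\sigma-\lambda^\circ|\le\varepsilon d$. Let
$$\Gamma^\circ_t=\varphi^\circ(\Delta^\circ(X_t))-\lambda^\circ(p_t)\big(p_t-\Delta^\circ(X_t)\big).$$
For finite prices, $|p_t-\Delta^\circ(X_t)|\le1+2\Gamma^\circ_t$. Apply Proposition 1(c) with the base solution and the curve $\lambda_\sigma$. Since $\varepsilon b$ is small, we obtain
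$$\mathbb E\int_0^T\Gamma^\circ_t\,dt\lesssim\bar R+T\,\mathbb E(g^\circ-g_\sigma)^++\varepsilon\,\mathbb E\int_0^Td(p_t)\,dt.$$
In both designs the right side is $O(TK^{-2})$.

Design II gives more. By (17), each base price $p^\circ(x)$ either equals a given center or is at least $2b$ away from it. So the base optimal policy is unaffected by the perturbation, and $g_\sigma\ge g^\circ$. For the same reason, $d(p_t)^2\le(p_t-p^\circ(X_t))^2\lesssim\Gamma^\circ_t$ for finite prices. The last term above can then be absorbed, giving $\mathbb E\int_0^T\Gamma^\circ_t\,dt\lesssim\varepsilon^2T$. In summary,
$$\mathbb E\int_0^Td(p_t)^2\,dt\lesssim\begin{cases}b^2T&\text{in Design I,}\\ \varepsilon^2T&\text{in Design II.}\end{cases}\tag{19}$$

**Step 2: The queue stays in $\bigcup_j\mathcal A_j$.** Apply (6) with the base values of $\varphi$, $y_0$ and $\bar g$, and with the curve $\lambda_\sigma$. By Lemmas 3 and 5, the left side is $O(TK^{-2})$ on average. So (16) gives
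$$\mathbb E\int_0^T\big[(\lambda^\circ(p_t)-1)^2+(\mu_t-1)^2+\mathbf 1(X_t=0)\big]\,dt\lesssim TK^{-2}.$$
By the Cauchy–Schwarz inequality, $\mathbb E[Z]\le C_1T/K$. The constants in Step 1 and in these two bounds depend only on $\kappa$.

If $X_t\notin\mathcal W$, then $|p^\circ(X_t)-\frac34|\ge A/(2K)$. Hence $\Gamma^\circ_t+(\lambda^\circ(p_t)-1)^2\gtrsim A^2/K^2$, whatever the price. The expected time outside $\mathcal W$ is therefore $O(T/A^2)$. Choose $A$ to make it at most $T/8$.

By (18) and Lemma 4, the expected time in $\mathcal W\setminus\bigcup_j\mathcal A_j$ is $\lesssim_A\eta T$, including any time at $0$. Choose $\eta$ to make it at most $T/8$. If $T_j$ is the time spent in $\mathcal A_j$ before $T$, we conclude that $\sum_j\mathbb E[T_j]\ge3T/4$.

**Step 3: No single set takes too much of this time.** The event $\{Z>8C_1T/K\}$ has probability at most $1/8$. Outside it, Lemma 4 and (18) give $T_j\le u+Y_{\mathcal A_j}$ for a deterministic $u\lesssim_AKbT$.

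Moreover, $\sum_j\mathbb E[Y_{\mathcal A_j}]\lesssim_AK\sqrt T$, which is at most $T/8$ because $T\ge K^3$ and $K$ is large. Since $\sum_jT_j\le T$, we obtain $\sum_j\mathbb E[(T_j-u)^+]\le T/4$. Therefore
$$\sum_j\mathbb E[\min\{T_j,u\}]\ge T/2.\tag{20}$$

**Step 4: Testing.** Split $T_j=T_j^++T_j^-$, where $T_j^+$ is the part during which $p_t\ge p^\circ(X_t)$. Let $\mathbb P_j^\pm$ be the law of the history given $\sigma_j=\pm1$, and let $\mathrm{TV}_j$ be the total variation distance between these two laws. By (5) and Lemma 5,
$$\bar R\gtrsim\varepsilon^2\sum_j\Big(\mathbb E_j^+\big[\min\{T_j^-,u\}\big]+\mathbb E_j^-\big[\min\{T_j^+,u\}\big]\Big)\ge\varepsilon^2\sum_j\Big(\mathbb E[\min\{T_j,u\}]-u\,\mathrm{TV}_j\Big).$$
The second inequality follows by changing the measure in either one of the two terms and averaging the two resulting bounds.

Flipping $\sigma_j$ changes the demand curve only on the $j$th bump, and there by at most $2\varepsilon d$. By (14), Pinsker's inequality and the Cauchy–Schwarz inequality,
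$$u\sum_j\mathrm{TV}_j\lesssim u\Big(J\varepsilon^2\,\mathbb E\int_0^Td(p_t)^2dt\Big)^{1/2}\lesssim_AT\Big(Kb\,\varepsilon^2\,\mathbb E\int_0^Td(p_t)^2dt\Big)^{1/2}.$$
By (19), the last bracket is $O(\gamma^7)$ in Design I and $O((\gamma')^4)$ in Design II. For small $\gamma$ and $\gamma'$, we get $u\sum_j\mathrm{TV}_j\le T/4$. With (20), this proves $\bar R\gtrsim\varepsilon^2T$. ∎

### B.4 Proof of the $\sqrt T$ bound for adjustable capacity

Let $\gamma$ be a new small constant. If $T>\gamma^6K^4$, then $r\ge r_{\exp}\gtrsim\sqrt T$, and Section B.3 already gives the bound. So assume that $T\le\gamma^6K^4$, that is, $TK^{-2}\le\gamma^3\sqrt T$.

Take $\varepsilon=\gamma T^{-1/4}$ and $\lambda_\pm(p)=\lambda^\circ(p)\pm\varepsilon(p-\frac34)$. The price $p_\pm$ in Assumption 1(b) is the root of $\omega_\pm(p)-c'(\lambda_\pm(p))$. This function has slope of order one near $\frac34$, and it equals $\mp\varepsilon/4+O(\varepsilon^2)$ at $\frac34$. So both curves satisfy Assumption 1, and $\pm(p_\pm-\frac34)\asymp\varepsilon$.

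Suppose that a policy has regret at most $\gamma^3\sqrt T$ under both curves. By (6) and Lemmas 1 and 3,
$$\mathbb E_\pm\int_0^T\min\{(p_t-p_\pm)^2,1\}\,dt\lesssim\gamma^3\sqrt T=\gamma\varepsilon^2T.$$
The expected fraction of time with $p_t\ge\frac34$ is then $1-O(\gamma)$ under $\lambda_+$ and $O(\gamma)$ under $\lambda_-$. On the other hand, (14) gives $\mathrm{KL}\lesssim\varepsilon^4T=\gamma^4$, so these two fractions differ by $O(\gamma^2)$. For small $\gamma$ this is a contradiction. Hence the regret is $\Omega(\sqrt T)$ under one of the two curves, which completes the proof of Theorem 2. ∎
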